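\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}

\begin{document}

\title[Galois groups of special Schubert problems]{Galois groups of special Schubert problems on isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Galois group of every Schubert problem given by special conditions on a symplectic or odd orthogonal Grassmannian. We do the same for $OG(m,2n)$ with $m\le n-3$, apart from one explicit family. The group is an iterated wreath product of full symmetric groups, whose factors are read off from Landau's inequalities for the scores of a tournament.
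\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Fix a non-degenerate symmetric or skew-symmetric form $\omega$ on $V=\C^N$, and write $X=IG(m,N)$ for the variety of isotropic $m$-planes $U\subset V$. A \emph{special Schubert condition} asks that $U$ meet a given isotropic or coisotropic subspace $E$ nontrivially. A \emph{special Schubert problem} is a list of such conditions whose codimensions $p_1,\dots,p_s$ add up to $\dim X$. For general $E_1,\dots,E_s$ it has a finite number $d$ of solutions. This number is computed by the Pieri rule of Buch, Kresch and Tamvakis \cite{BKT}, which Li and Ravikumar \cite{LR} extended to equivariant cohomology.

A finer invariant is the \emph{Galois group}: the group of permutations of the $d$ solutions obtained by moving the $E_i$ along loops. By Harris \cite{Harris}, it is also the Galois group of the equations of the problem. For type $A$ Grassmannians, Vakil \cite{Vakil} showed that it often contains the alternating group, and, following Derksen, gave examples where it is small. Brooks, Mart\'in del Campo and Sottile \cite{BMS} proved that it contains the alternating group for all problems of lines. The result closest to ours is due to Sottile and White \cite{SW}, who proved that special Schubert problems of type $A$ have doubly transitive Galois groups. Related classifications have been carried out for sparse polynomial systems \cite{Est} and for Fano problems \cite{HK}; see \cite{SY} for a survey. We know of no comparable published result for non-maximal isotropic Grassmannians.

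In this paper we compute the Galois groups of special Schubert problems in types $B$, $C$ and $D$. In contrast with type $A$, they can be imprimitive, with arbitrarily long chains of block systems.

To state the result, put $n=\lfloor N/2\rfloor$, and let $\kappa=0$ if $\omega$ is skew-symmetric and $\kappa=1$ if it is symmetric. Order the conditions so that $p_1\ge\dots\ge p_s\ge1$, and set
\[
a_i=N-m-\kappa-p_i .
\]
Suppose $d\ge1$. We will see that $s\ge m$, and that $a_1+\dots+a_k\ge\binom k2$ for $k\le m$. These are the inequalities in Landau's description of the scores of a tournament \cite{Landau}. Call an integer $0\le k<m$ \emph{tight} if equality holds, and let
\[
0=k_0<k_1<\dots<k_{t-1}
\]
be the tight integers. For $1\le j<t$, let $d_j$ be the number of orientations of the complete graph on $\{k_{j-1}+1,\dots,k_j\}$ in which each vertex $i$ has out-degree $a_i-k_{j-1}$. Let $d_t$ be the number of solutions of the problem $(p_{k+1},\dots,p_s)$ on $IG(m-k,N-2k)$, where $k=k_{t-1}$.

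In type $D$, call the problem \emph{exceptional} if $m-2$ is tight and
\[
(p_{m-1},\dots,p_s)=(n-m,\,n-m,\,n-m,\,n-m,\,1).
\]

\begin{thm}\label{T:main}
Consider a special Schubert problem with $d\ge1$ solutions on $SG(m,2n)$ or $OG(m,2n+1)$, or a non-exceptional one on $OG(m,2n)$ with $m\le n-3$. Then $d=d_1\cdots d_t$, and the Galois group is the iterated wreath product
\[
S_{d_t}\wr S_{d_{t-1}}\wr\cdots\wr S_{d_1}.
\]
In particular it is the full symmetric group $S_d$ when no positive integer is tight.
\end{thm}

Concretely, a solution $U$ determines the subspaces $\sum_{i\le k_j}(U\cap E_i)$ for $j<t$. These arrange the solutions as the leaves of a rooted tree, and the theorem says that every automorphism of the tree comes from monodromy. The exceptional family has to be left out; see Remark~\ref{R:exception}.

\begin{cor}\label{C:arith}
A problem as in Theorem~\ref{T:main} is solvable by radicals if and only if $d_j\le4$ for all $j$. If $\omega$ is split over $\Q$, then for a Zariski dense set of rational choices of $E_1,\dots,E_s$, the field generated by the solutions has Galois group $S_{d_t}\wr\cdots\wr S_{d_1}$ over $\Q$.
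\end{cor}

The proof has two main steps. The space of tuples $(E_1,\dots,E_s)$ is simply connected, so the Galois group is generated by small loops around branch divisors. In the first step we write the conormal vector of such a divisor as a relation
\[
u_1\cdot h_1+\dots+u_s\cdot h_s=0
\]
in $S^2V$ or $\Lambda^2V$, where $u_i$ spans $U\cap E_i$ for a multiple solution $U$. In the second step we show that, unless the relation comes from a tight integer, it determines $U$ and forces the multiplicity to be two. The loop then acts as a transposition. The use of simple ramification goes back to Harris \cite{Harris}. The relation is dual to the tangent space criteria of \cite{BK,Pur}, and it is an instance of a nilpotent Higgs field in the sense of Laumon \cite{Laumon}.

We should say what is not done here. The main question behind \cite{BKT,LR} is to find a Littlewood--Richardson rule in types $B$, $C$ and $D$. Counting rules in type $A$ have recently been found by Lam \cite{Lam} and by Hodges and Yin \cite{HY}; we have not succeeded in extending them to the other types. Our theorem concerns only special conditions, and in type $D$ it does not cover $m\ge n-2$.

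Section~\ref{S:problems} sets up the incidence varieties and the tree of solutions. Section~\ref{S:branch} contains the part of the analysis of branch divisors that is common to all types. Sections~\ref{S:C} and~\ref{S:BD} complete it in type $C$ and in types $B$ and $D$. Section~\ref{S:proof} proves Theorem~\ref{T:main}.

\section{Special Schubert problems}\label{S:problems}

Throughout, $1\le m\le n$, and $m\le n-3$ in type $D$. We put $\nu=N-2m$. Let $G$ be $Sp(V)$ or $SO(V)$, with Lie algebra $\fg$. We have
\[
\dim IG(k,N)=k(N-k-\kappa)-\tbinom k2 .
\]

\subsection{Incidence varieties}
The special condition of codimension $p_i$ is given by a subspace $E_i$ of the following kind (see \cite[\S\S5--7]{LR}). If $a_i\le n-1$, then $E_i$ is isotropic of dimension $a_i+1$. If $a_i\ge n$, then $E_i$ is coisotropic of dimension $a_i+1+\kappa$. In both cases the isotropic lines in $E_i$ form an irreducible variety of dimension $a_i$.

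Let $\cP_i$ be the $G$-orbit of $E_i$. When $a_i=n-1$ in type $D$, it may be either family of maximal isotropic subspaces. For $A\subset[1,s]$ put $\cP_A=\prod_{i\in A}\cP_i$, and for $k\le m$ define
\[
Y_A^{(k)}=\{(U,(\ell_i,E_i)_{i\in A}) : U\in IG(k,N),\ E_i\in\cP_i,\ \ell_i\subset U\cap E_i \text{ a line}\}.
\]
This is an irreducible projective variety. It is fibered over the variety of all $(U,(\ell_i))$, with fiber $\prod\Omega_i(\ell_i)$, where $\Omega_i(\ell)=\{E\in\cP_i:\ell\subset E\}$. A count gives
\begin{equation}\label{E:dimY}
\dim Y_A^{(k)}-\dim\cP_A=\sum_{i\in A}a_i-\tbinom k2-(|A|-k)(N-k-\kappa).
\end{equation}
We also record that, for a set $K$ of size $k\le m$,
\begin{equation}\label{E:rest}
\sum_{i\notin K}p_i=\dim IG(m-k,N-2k)+\sum_{i\in K}a_i-\tbinom k2 .
\end{equation}

Write $Y_A=Y_A^{(m)}$, let $f_A:Y_A\to\cP_A$ be the projection, and drop the subscript when $A=[1,s]$. We assume from now on that $d\ge1$. Then $f:Y\to\cP$ is generically finite of degree $d$, and the Galois group is its monodromy group. The group is transitive because $Y$ is irreducible.

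Let $Y_A^\circ\subset Y_A$ be the open set where $\ell_i\not\subset E_i^\perp$ for each $i$ with $a_i\ge n$. Its complement has codimension at least two. By Witt's theorem, the pairs $(\ell_i,E_i)$ allowed in $Y_A^\circ$ form a single $G$-orbit, so $Y_A^\circ$ is smooth.

\subsection{Tournaments}

\begin{lemma}\label{L:landau}
If $K\subset[1,s]$ has $k\le m$ elements, then $\sum_{i\in K}a_i\ge\binom k2$. If equality holds and $k<m$, then $K=[1,k]$, and $a_j\ge k$ for $j>k$. Moreover $s\ge m$.
\end{lemma}

\begin{proof}
At a general point of $Y$ the lines $\ell_i$, $i\in K$, span an isotropic $k$-plane. Hence $Y_K^{(k)}$ dominates $\cP_K$, and \eqref{E:dimY} gives the inequality. Suppose equality holds and $k<m$. Removing an index from $K$, or adding one, shows that $a_i\le k-1$ for $i\in K$ and $a_j\ge k$ for $j\notin K$. Finally, if $s<m$, then \eqref{E:rest} for $K=[1,s]$ has left side zero and right side positive.
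\end{proof}

We call the set $[1,k]$ tight when the integer $k$ is tight.

\begin{lemma}\label{L:tournament}
If $s=m$, then $d$ is the number of orientations of the complete graph on $[1,m]$ with out-degrees $a_1,\dots,a_m$.
\end{lemma}

\begin{proof}
Here $\sum a_i=\binom m2$. By Lemma~\ref{L:landau} each $a_i\le m-1$, so each $E_i$ is isotropic. Consider the subscheme of $\prod\PP(E_i)$ defined by $\omega(\ell_i,\ell_j)=0$ for $i<j$. A point of it whose lines span only $r<m$ dimensions gives a point of $Y^{(r)}$. The right side of \eqref{E:dimY} is then
\[
(m-r)\bigl(\tfrac12(m+r-1)-(N-r-\kappa)\bigr)<0,
\]
so there is no such point for general $E_i$. At tuples of independent isotropic lines the equations have independent differentials. By generic smoothness, the subscheme therefore consists of $d$ reduced points. Thus $d$ is the coefficient of $\prod x_i^{a_i}$ in $\prod_{i<j}(x_i+x_j)$.
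\end{proof}

\subsection{The tree of solutions}\label{SS:tree}
Let $k>0$ be tight, and put $K=[1,k]$. By \eqref{E:dimY}, the subspaces $E_1,\dots,E_k$ define a special Schubert problem on $IG(k,N)$, which we call the \emph{base problem}. Sending $U$ to $I=\ell_1+\dots+\ell_k$ factors $f$ as
\begin{equation}\label{E:factor}
Y\dashrightarrow Y'=Y_K^{(k)}\times\prod_{j>k}\cP_j\longrightarrow\cP .
\end{equation}

Fix $I$, and for $j>k$ let $E_j$ lie in the open orbit of the stabilizer of $I$. Then $E_j\cap I=0$, and $E_j'=(E_j\cap I^\perp+I)/I$ has dimension $\dim E_j-k$. It is isotropic or coisotropic along with $E_j$, and it imposes a special condition of the same codimension $p_j$ on $IG(m-k,I^\perp/I)$. An isotropic subspace $U\supset I$ meets $E_j$ if and only if $U/I$ meets $E_j'$.

The first map in \eqref{E:factor} is therefore the pullback of the \emph{residual problem} $(p_{k+1},\dots,p_s)$ on $IG(m-k,N-2k)$. The maps $E_j\mapsto E_j'$ are homogeneous fibrations with irreducible fibers, so this pullback does not change the monodromy group. Passing to the residual problem replaces $a_j$ by $a_j-k$, and its tight integers are the $k'-k$ with $k'\ge k$ tight. Together with Lemma~\ref{L:tournament}, this shows that $d=d_1\cdots d_t$ and that the Galois group lies in the wreath product of Theorem~\ref{T:main}.

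\begin{example}
On $SG(6,12)$ take $p=(5,5,5,2,2,2)$, so that $a=(1,1,1,4,4,4)$. The tight integers are $0$ and $3$. A triangle has two cyclic orientations, so there are four solutions, and the group is dihedral of order $8$. More generally, on $SG(3t,6t)$ take $a=(1,1,1,4,4,4,\dots,3t-2,3t-2,3t-2)$. This problem has $2^t$ solutions, and its group is a Sylow $2$-subgroup of $S_{2^t}$.
\end{example}

\section{Branch divisors}\label{S:branch}

\subsection{Conormal vectors}
We identify $\fg^*$ with $S^2V$ if $\kappa=0$ and with $\Lambda^2V$ if $\kappa=1$. In both cases we write the product as $u\cdot h$, and the pairing is
\[
\langle u\cdot h,\zeta\rangle=\omega(h,\zeta u)\qquad(\zeta\in\fg).
\]
The cotangent space $T^*_E\cP_i\subset\fg^*$ is the annihilator of the stabilizer of $E$. We always write $u_i$ for a generator of $\ell_i$.

\begin{lemma}\label{L:cokernel}
A covector $(\phi_i)_{i\in A}$ on $\cP_A$ annihilates the image of $df_A$ at a point of $Y_A^\circ$ if and only if
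\begin{equation}\label{E:relation}
\phi_i=u_i\cdot h_i\quad\text{with } h_i\in(U+E_i)^\perp,\qquad\text{and}\qquad\sum_{i\in A}\phi_i=0 .
\end{equation}
\end{lemma}

\begin{proof}
A tangent vector to $Y_A^\circ$ is given by an element $\xi\in\fg$ moving $U$, and elements $\zeta_i\in\fg$ moving $(\ell_i,E_i)$, subject to $\zeta_iu_i\equiv\xi u_i\bmod U$. So the condition is that $\sum\phi_i=0$ and that $\phi_i$ annihilate $\{\zeta:\zeta u_i\in U\}$. The latter means $\phi_i=u_i\cdot h_i$ with $h_i\in U^\perp$.

The stabilizer of $E_i$ in $\fg$ maps $u_i$ onto $E_i$ if $\kappa=0$, and onto $E_i\cap u_i^\perp$ if $\kappa=1$. Hence $u_i\cdot h_i\in T^*_{E_i}\cP_i$ means $h_i\in E_i^\perp$, respectively $h_i\in E_i^\perp+\ell_i$. In the second case $u_i\cdot u_i=0$, so we may take $h_i\in E_i^\perp$.
\end{proof}

From now until the end of Section~\ref{S:BD}, fix a \emph{branch divisor} $D\subset\cP$. By this we mean a prime divisor dominated by a prime divisor $R\subset Y$ whose multiplicity $\varepsilon$ in $f^*D$ is at least $2$. Everything is defined over $\overline\Q$, and we choose $x=(E_1,\dots,E_s)\in D$ generic over $\overline\Q$.

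The fiber $f^{-1}(x)$ is finite. Each of its points is generic in a prime divisor of $Y$, so it lies in $Y^\circ$. Finiteness gives $U\cap E_i=\ell_i$ at each of these points. Near such a point $f$ has the form $(z_1,z_2,\dots)\mapsto(z_1^c,z_2,\dots)$, and the point contributes one $c$-cycle to the monodromy around $D$.

Let $y=(U,(\ell_i,E_i))$ be a point of $R$ over $x$. Near $y$ the critical locus of $f$ is $R$, and $df$ has corank one there. Any constructible property over $\overline\Q$ that holds at $y$ holds on a dense open subset of $R$.

Let $H$ be a local equation of $D$, and put $\phi=(\phi_1,\dots,\phi_s)=dH_x$. This covector satisfies \eqref{E:relation} at every critical point over $x$. From now on
\[
A=\{i:\phi_i\ne0\}
\]
denotes its \emph{support}. For $i\in A$ the space $\Pi_i=\langle u_i,h_i\rangle$ depends only on $\phi_i$. The divisor $D$ is the preimage of a divisor $D_A\subset\cP_A$, and $R$ is the preimage of a divisor $R_A\subset Y_A$, of multiplicity $\varepsilon$ in $f_A^*D_A$. The image $y_A$ of $y$ is generic in $R_A$. We will use this in the following form.

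\begin{itemize}
\item[$(*)$] Consider a constructible set over $\overline\Q$ of pairs consisting of a point of $Y_A$ and an element of $(\fg^*)^A$. If it contains $(y_A,c\phi)$ for all $c\ne0$, then it has dimension at least $\dim Y_A$.
\end{itemize}

Theorem~\ref{T:main} will follow from the next statement.

\begin{prop}\label{P:transposition}
Suppose the problem is not exceptional and the support $A$ is not a tight set. Then the monodromy around $D$ is a transposition. Equivalently, $y$ is the only critical point over $x$, and $\varepsilon=2$.
\end{prop}

\subsection{Three lemmas}
The kernel of $df_y$ is spanned by a vector described by some $\xi\in\fg$ and by velocities $v_i\in E_i$ of the $u_i$, with $v_i\equiv\xi u_i\bmod U$. We have $\xi U\not\subset U$: otherwise each $v_i$ lies in $U\cap E_i=\ell_i$, and the vector is zero.

\begin{lemma}\label{L:second}
Suppose $\varepsilon\ge3$, and let $i\in A$.
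\begin{enumerate}
\item If $\kappa=0$, then either $v_i\in\ell_i$, or $h_i\in\ell_i$ and $v_i\in U^\perp$.
\item If $\kappa=1$, then $v_i\in\Pi_i$ and $h_i\perp\xi U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\zeta\in\fg$ with $w=\zeta u_i\in U$. Every $w\in U$ arises in this way. There is $\zeta'\in\fg$ with $\zeta'u_i=\xi w-\zeta v_i$. Indeed $\fg u_i=V$ if $\kappa=0$. If $\kappa=1$, then $\fg u_i=u_i^\perp$, and $\omega(u_i,\xi w)=-\omega(v_i,w)=\omega(u_i,\zeta v_i)$.

Work over $\C[\sigma,\tau]/(\sigma^2,\tau^2)$. First deform $y$ along the kernel vector, with parameter $\sigma$. Then apply $1+\tau(\zeta+\sigma\zeta')$ to the $i$-th pair $(\ell_i,E_i)$ only. The result is a point of $Y$, because
\[
(\zeta+\sigma\zeta')(u_i+\sigma v_i)=(1+\sigma\xi)w .
\]
The value of $f^*H$ at this point is $\tau\langle\phi_i,\zeta+\sigma\zeta'\rangle$. It is zero, since $f^*H$ vanishes to order at least three at $y$. Hence
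\begin{equation}\label{E:second}
\omega(h_i,\zeta v_i)=\omega(h_i,\xi w).
\end{equation}
Taking all $\zeta$ with $w=0$ gives $v_i\cdot h_i\in u_i\cdot V$.

If $\kappa=0$, it follows that $v_i\in\ell_i$ or $h_i\in\ell_i$. In the latter case \eqref{E:second} reads $\omega(v_i,w)=\omega(w,v_i)$, so $v_i\in U^\perp$. If $\kappa=1$, it follows that $v_i\in\Pi_i$. The left side of \eqref{E:second} then vanishes, so $h_i\perp\xi U$.
\end{proof}

\begin{lemma}\label{L:independent}
Suppose the lines $\ell_i$, $i\in K$, of the point $y$ span a subspace of dimension $r<m$. Then either they are independent, or $|K|=m$, $r=m-1$, and $R$ is the divisor in $Y$ on which these $m$ lines are dependent.
\end{lemma}

\begin{proof}
The locus in $Y$ where the lines span at most $r$ dimensions is irreducible of codimension $(|K|-r)(m-r)$, and it contains $R$.
\end{proof}

Put $\beta=N-n-2$. Define $b_i=\beta$ if $\kappa=1$ and $a_i\ge n-1$, and $b_i=a_i$ otherwise.

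\begin{lemma}\label{L:codim}
Let $u,h$ span an isotropic plane, and let $\ell=\langle u\rangle$. Consider the $E\in\Omega_i(\ell)$ that are allowed in $Y^\circ$ and satisfy $u\cdot h\in T_E^*\cP_i$.
\begin{enumerate}
\item They form a set of codimension at least $b_i$ in $\Omega_i(\ell)$.
\item If $\kappa=1$, those that contain $h$ form a set of codimension at least $\beta$. In type $D$ the codimension is at least $\beta+1$ unless $a_i=n-1$.
\item If $|K|=k\le m$, then $\sum_{i\in K}b_i\ge\binom k2$. In type $D$, equality with $k<m$ forces $K$ to be tight.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\kappa=0$, the stabilizer of $\ell$ is transitive on $\ell^\perp\setminus\ell$, and $E^\perp$ has codimension $a_i$ in $\ell^\perp$. This gives (1).

If $\kappa=1$, the stabilizer is transitive on the isotropic planes containing $\ell$, which form a variety of dimension $N-4$. For a given $E$ we count those that lie in $E^\perp+\ell$. They form a variety of dimension $N-a_i-4$ if $a_i\le n-2$, of dimension $n-2$ if $a_i=n-1$, and of dimension $N-a_i-3$ if $a_i\ge n$. The resulting codimensions are $a_i$, $\beta$ and $a_i-1\ge n-1$. For isotropic $E$, the planes inside $E$ give codimension $N-3-a_i$. This proves (1) and (2).

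For (3), apply Lemma~\ref{L:landau} after discarding the indices for which $b_i$ was defined to be $\beta$. Each discarded index contributes $\beta\ge m-1$, and $\beta>m-1$ in type $D$.
\end{proof}

\subsection{First step}
Let $U_A\subset U$ be the span of the $\ell_i$ with $i\in A$.

\begin{lemma}\label{L:proper}
Suppose $U_A\ne U$. Then $\Pi_i\subset U_A$ for all $i\in A$. If the $\ell_i$, $i\in A$, are independent, then $A$ is tight.
\end{lemma}

\begin{proof}
Let $r=\dim U_A$, and let $x_A=f_A(y_A)$. Let $W\subset f_A^{-1}(x_A)$ consist of the points obtained from $y_A$ by replacing $U$ with an arbitrary isotropic $m$-plane $U''\supset U_A$. It is irreducible and isomorphic to $IG(m-r,N-2r)$. The point $y_A$ lies on only one component of $f_A^{-1}(D_A)$, so $W\subset R_A$.

Since $\varepsilon\ge2$, the covector $\phi$ satisfies \eqref{E:relation} at every point of $R_A\cap Y_A^\circ$ over $x_A$. So $h_i$ is orthogonal to every $U''$. These subspaces span $U_A^\perp$, hence $h_i\in U_A$.

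Conversely, at any point of $R_A\cap Y_A^\circ$ over $x_A$, the $i$-th line lies in $\Pi_i\cap E_i\subset U\cap E_i=\ell_i$. Such a point therefore lies in $W$. It follows that $\dim W=\dim Y_A-\dim\cP_A=\sum_{i\notin A}p_i$. If $|A|=r$, then \eqref{E:rest} and Lemma~\ref{L:landau} show that $A$ is tight.
\end{proof}

Assume now that $A$ is not tight. By Lemmas~\ref{L:independent} and~\ref{L:proper}, there are two possibilities.

\smallskip
\noindent\textbf{The hyperplane case.} Here $|A|=m$, the space $U_A$ is a hyperplane in $U$ containing every $\Pi_i$, and $R$ is the divisor where the $\ell_i$, $i\in A$, are dependent. Since $y$ is generic in $R$, any $m-1$ of these lines span $U_A$, no other $\ell_j$ lies in $U_A$, and $(E_i)$ is generic in $\prod\Omega_i(\ell_i)$.

\smallskip
\noindent\textbf{The spanning case.} Here $U_A=U$. Put $M=U^\perp/U$, a non-degenerate space of dimension $\nu$.

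\begin{lemma}\label{L:spanning}
In the spanning case, suppose the monodromy around $D$ is not a transposition. Then one of the following holds.
\begin{enumerate}
\item[(i)] There is a second critical point $y'=(U',(\ell_i',E_i))$ over $x$. We have $U'\subset U^\perp$, and we set $I=U\cap U'$ and $S=U+U'$. If $i\in A$ and $\ell_i\not\subset I$, then $\phi_i\in u_i\cdot\ell_i'$.
\item[(ii)] We have $\varepsilon\ge3$ and $\xi U\subset U^\perp$. We let $\bar\xi:U\to M$ be the induced map, and set $I=\ker\bar\xi$ and $S=U+\xi U$.
\end{enumerate}
The space $S$ is isotropic, except possibly in case {\rm(ii)} with $\kappa=0$. In both cases $e=\dim U/I=\dim S/U$ is at least $2$.
\end{lemma}

\begin{proof}
Suppose $y'$ is a second critical point. The $\Pi_i$ span a space containing $U$, so Lemma~\ref{L:proper}, applied to $y'$, shows that the $\ell_i'$, $i\in A$, span $U'$. Comparing the two factorizations of $\phi_i$, we see that either $\ell_i'=\ell_i$, or $\phi_i\in u_i\cdot\ell_i'$. In both cases $\ell_i'\subset\Pi_i\subset U^\perp$. This gives (i).

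If there is no second critical point, then $\varepsilon\ge3$. Lemma~\ref{L:second} gives $v_i\in U^\perp$ for all $i\in A$, hence (ii). When $\kappa=1$, it also shows that $S$ is isotropic.

Suppose $e=1$. Then $S$ is isotropic in every case. For each $i\in[1,s]$, either $\ell_i\subset I$, or $E_i\cap S$ contains the plane $\ell_i+\ell_i'$, respectively $\langle u_i,v_i\rangle$. So every $m$-plane between $I$ and $S$ meets every $E_i$. This contradicts the finiteness of $f^{-1}(x)$.
\end{proof}

In the situation of Lemma~\ref{L:spanning} we write
\[
K=\{i\in A:\ell_i\subset I\},\qquad k=|K|,\qquad C=A\setminus K .
\]
Since $e\ge2$, Lemma~\ref{L:independent} shows that the $\ell_i$, $i\in K$, are independent. In particular $k\le m-e$.

\section{Branch divisors in type $C$}\label{S:C}

In this section $\kappa=0$, and we prove Proposition~\ref{P:transposition}. Put
\[
B=\{i\in A:h_i\in\ell_i\},\qquad B'=A\setminus B .
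\]
For $i\in B$ we have $\ell_i\subset E_i^\perp$, so $E_i$ is isotropic and $p_i\ge\nu/2+1$. We write $\bar E_i$ for the image of $E_i\cap U^\perp$ in $U^\perp/U$. It is isotropic when $i\in B$.

\begin{lemma}
In the hyperplane case, the monodromy around $D$ is a transposition.
\end{lemma}

\begin{proof}
The solutions that contain $U_A$ correspond to the lines of $U_A^\perp/U_A$ that lie in $(E_j\cap U_A^\perp+U_A)/U_A$ for all $j\notin A$. They form a projective space. Since $f^{-1}(x)$ is finite, $U$ is the only one. At any critical point over $x$, the $i$-th line lies in $\Pi_i\cap E_i=\ell_i$ for $i\in A$. So $y$ is the only critical point.

We claim that $|B|\le2$. Let $L$ be the vector space of tuples $(h_i)_{i\in A}$ in $U_A$ with $h_i\in\ell_i$ for $i\in B$ and $\sum u_i\cdot h_i=0$. Suppose $|B|\ge3$. Modulo the span of the $\ell_j$, $j\in B'$, the $u_i$ with $i\in B$ are $|B|$ general vectors in a space of dimension $|B|-1\ge2$. Their squares are therefore independent. Hence $h_i=0$ for every $i\in B$ and every element of $L$. This contradicts $B\subset A$ and proves the claim.

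Suppose $\varepsilon\ge3$. By Lemma~\ref{L:second}, $\xi u_i\in U$ for $i\in B'$. If $|B|\le1$, this gives $\xi U_A\subset U$. If $B=\{j,j'\}$, scale the $u_i$ so that $\sum_{i\in A}u_i=0$. Then $v_j+v_{j'}\in U$, and $v_j,v_{j'}\in U^\perp$. The image of $v_j$ lies in $\bar E_j\cap\bar E_{j'}$, which is zero because these are generic isotropic subspaces. So again $\xi U_A\subset U$.

Now $(U+\xi U)/U_A$ is a plane in $U_A^\perp/U_A$. For each $j\notin A$ it is spanned by the images of $u_j,v_j\in E_j$. All its lines give solutions, which is a contradiction. Thus $\varepsilon=2$.
\end{proof}

\begin{lemma}
Case {\rm(i)} of Lemma~\ref{L:spanning} does not occur.
\end{lemma}

\begin{proof}
Split $U^\perp=U\oplus M$, and write $h_i=w_i+\bar h_i$ accordingly. The relation in \eqref{E:relation} becomes
\[
\sum u_i\cdot w_i=0,\qquad\sum u_i\otimes\bar h_i=0 .
\]
So it also holds for $h_i^g=w_i+g\bar h_i$, for any $g\in GL(M)$. When $\bar h_i\neq0$, the vector $h_i^g$ lies in the orbit of $h_i$ under the stabilizer of $\ell_i$. For $g$ near the identity we can therefore move each $E_i$ slightly, inside $\Omega_i(\ell_i)$, so that it becomes orthogonal to $h_i^g$. By Lemma~\ref{L:cokernel} we obtain a critical point near $y$, hence a point of $R$, whose conormal vector is $(u_i\cdot h_i^g)$.

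In case (i) the $h_i$ with $i\in C$ lie in $U'$, so they are pairwise orthogonal. This is a closed condition, and $y$ is generic in $R$. So the $h_i^g$, $i\in C$, are pairwise orthogonal too. Their images in $M$ span $g(S/U)$. Since $e\ge2$, this space is not isotropic for general $g$, a contradiction.
\end{proof}

\begin{lemma}
Case {\rm(ii)} of Lemma~\ref{L:spanning} does not occur.
\end{lemma}

\begin{proof}
Since $\bar\xi\ne0$, we have $\nu>0$. By Lemma~\ref{L:second}, $C\subset B$ and $B'\subset K$. Projecting the relation \eqref{E:relation} to $U\otimes M$ leaves only terms with $i\in K$. These $u_i$ are independent, so all the $h_i$ lie in $U$.

We apply $(*)$. For fixed $U$, consider the tuples $(\ell_i,\phi_i)_{i\in A}$ in which the $\ell_i$ span $U$, the element $\phi_i$ is a nonzero multiple of $u_i\cdot u_i$ for $i\in B$, and $\phi_i\in u_i\cdot(U\setminus\ell_i)$ for $i\in B'$. The sum map to $S^2U$ is a submersion, since the image of its differential contains each $u_i\cdot U$. Using Lemma~\ref{L:codim}(1) to count the $E_i$, we obtain
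\[
0\le\sum_{i\in B'}(m-a_i)+|B|-\tbinom{m+1}2 .
\]
Here $m-a_i=p_i-\nu$, and $\binom{m+1}2=\dim X-m\nu\ge\sum_{i\in A}p_i-m\nu$. With $q=m-|B'|$ this gives $\sum_{i\in B}(p_i-1)\le q\nu$. Hence $|B|\le2q$.

Let $Q$ be the quotient of $U$ by the $\ell_i$, $i\in B'$. It has dimension $q$, it is spanned by the images $\bar u_i$ with $i\in B$, and $\sum_{i\in B}c_i\bar u_i\cdot\bar u_i=0$ with all $c_i\ne0$. So evaluation at the $\bar u_i$ embeds $Q^*$ in $\C^B$ as an isotropic subspace for the form $\sum c_iz_i^2$. It follows that $|B|=2q$ and that $Q^*$ is its own orthogonal complement. Consequently, if $B_1\subset B$ indexes a basis of $Q$, then so does $B_2=B\setminus B_1$.

The map $\bar\xi$ factors through $Q$, is nonzero, and sends $\bar u_i$ into $\bar E_i$ for $i\in B$. Regard $Sp(M)$ as a subgroup of $G$ that fixes $U$ pointwise, and translate the $E_i$, $i\in B$, independently by its elements. The relation \eqref{E:relation} is unaffected, so the resulting points lie in $R$. The existence of a nonzero map as above is a closed condition on the locus where $U\cap E_i=\ell_i$. It holds at the generic point $y$, so it holds for all these translates.

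But we can move the $\bar E_i$ with $i\in B_1$ into one Lagrangian subspace of $M$, and those with $i\in B_2$ into a complementary one. The image of the map then lies in both, so the map is zero. This is a contradiction.
\end{proof}

This proves Proposition~\ref{P:transposition} in type $C$.

\section{Branch divisors in types $B$ and $D$}\label{S:BD}

In this section $\kappa=1$, so each $\Pi_i$ is a plane.

\begin{lemma}
The hyperplane case does not occur.
\end{lemma}

\begin{proof}
The sum map $\bigoplus_{i\in A}u_i\cdot U_A\to\Lambda^2U_A$ is surjective. Its kernel $L$ therefore has dimension $m(m-2)-\binom{m-1}2=\binom m2-1$. For generic $E_i\in\Omega_i(\ell_i)$, the space $L$ contains an element whose components are all nonzero and lie in the spaces $T^*_{E_i}\cP_i$. By Lemma~\ref{L:codim}(1) this requires $\sum_{i\in A}b_i\le\dim L-1$, contrary to Lemma~\ref{L:codim}(3).
\end{proof}

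\begin{lemma}\label{L:orth}
If case {\rm(i)} or {\rm(ii)} of Lemma~\ref{L:spanning} occurs, then $X$ is of type $D$ and the problem is exceptional.
\end{lemma}

\begin{proof}
For $i\in C$ the plane $\Pi_i$ equals $\ell_i+\ell_i'$ in case (i), and $\langle u_i,v_i\rangle$ in case (ii). So it lies in $S\cap E_i$. Projecting the relation \eqref{E:relation} to $U\otimes(U^\perp/S)$ leaves only terms with $i\in K$. Hence $\Pi_i\subset S$ for these indices too.

Projecting instead to $(U/I)\otimes(S/U)$ gives $\sum_{i\in C}\bar u_i\otimes\bar h_i=0$, where the $\bar u_i$ span $U/I$ and the $\bar h_i$ span $S/U$. This exhibits two orthogonal $e$-dimensional subspaces of $\C^C$. Therefore $|C|\ge2e$. Also $\nu\ge2e$, because $S/U$ is isotropic in $M$.

We now count parameters, with $U$ fixed. The auxiliary datum is $U'$ in case (i) and $\bar\xi$ in case (ii). It determines $I$ and $S$. In both cases it varies in a family of dimension
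\[
\delta=e(m-e)+e\nu-\tbinom{e+1}2 .
\]
Fix this datum as well. For $i\in K$ we have $\ell_i\subset I$ and $\phi_i\in u_i\cdot S$, which gives $2m-2$ parameters. For $i\in C$ we have $\ell_i\subset U$, and $\phi_i$ lies in $u_i\cdot U'$ in case (i) and in $u_i\cdot(U+\C\xi u_i)$ in case (ii). This gives $2m-1$ parameters. We restrict to the open set where the $\ell_i$ span $U$, all $\phi_i$ are nonzero, and $\ell_i\not\subset I$ and $\phi_i\notin\Lambda^2U$ for $i\in C$.

On this set, the differential of the map $\sum\phi_i$ has rank at least
\[
\rho=\tbinom m2+e(m-e)+\tbinom{e+1}2 .
\]
In case (i), its image contains $U\cdot U'$, which has dimension $\rho$. In case (ii), its image contains $\Lambda^2U$. Modulo $\Lambda^2U$ it contains $w\otimes\bar\xi u_i+u_i\otimes\bar\xi w$ for all $w\in U$ and $i\in C$. These elements span a subspace of $U\otimes(S/U)$ that contains $I\otimes(S/U)$, with quotient $S^2(U/I)$. This again gives $\rho$.

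Finally we choose the $E_i$. Let $c_i$ be the codimension of the possible $E_i$ in $\Omega_i(\ell_i)$. Lemma~\ref{L:codim} gives $c_i\ge b_i$ for $i\in K$ and $c_i\ge\beta$ for $i\in C$. The dimension of the whole family exceeds $\dim Y_A$ by at most
\[
T=\delta-\rho+|C|\,m+k(m-1)-\sum_{i\in A}c_i .
\]
By $(*)$ we have $T\ge0$. We have $T\ge1$ if the auxiliary datum can move while $(y_A,\phi)$ stays fixed. On the other hand, Lemma~\ref{L:codim}(3) and the identity $\binom m2+\binom k2-k(m-1)=\binom{m-k}2$ give
\begin{equation}\label{E:T}
T\le e\nu-e(e+1)-|C|(\beta-m)-\tbinom{m-k}2 .
\end{equation}

\emph{Type $B$.} Here $\beta-m=(\nu-3)/2>0$. Using $|C|\ge2e$ and $m-k\ge e$, we get $T\le2e-e^2-\binom e2<0$. This is a contradiction.

\emph{Type $D$.} Here $\beta-m=\nu/2-2\ge1$, and \eqref{E:T} reads
\[
T\le3e-e^2-\tbinom{m-k}2-(|C|-2e)(\nu/2-2).
\]
The right side is negative for $e\ge3$. So $e=2$, and $T\le5-|C|$. In particular $|C|$ is $4$ or $5$.

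We claim that $T\ge1$ when $|C|=4$. In case (ii) we may rescale $\bar\xi$. In case (i), the four planes $\Pi_i$, $i\in C$, map to planes in the $4$-dimensional space $S/I$. Their Pl\"ucker vectors are linearly dependent, by \eqref{E:relation}. So the planes of $S/I$ that meet all four are cut out of a $4$-dimensional Grassmannian by three hyperplanes. Hence $U'/I$ moves in a family of such planes of positive dimension, and nearby members serve equally well as auxiliary data. This proves the claim.

For both values of $|C|$ we conclude that $T=5-|C|$, so all our estimates are equalities. Thus $k=m-2$, and by Lemma~\ref{L:codim} the set $K$ is tight and $a_i=n-1$ for $i\in C$. So $p_i=n-m=\nu/2$ for $i\in C$, while \eqref{E:rest} gives $\sum_{i\notin K}p_i=2\nu+1$. It follows that $|C|=4$, and that there is exactly one more condition, of codimension one. The problem is exceptional.
\end{proof}

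This completes the proof of Proposition~\ref{P:transposition}.

\begin{remark}\label{R:exception}
The conclusion of Theorem~\ref{T:main} can fail for an exceptional problem. Take $m=2$, let $n\ge6$ be even, and let $E_1,\dots,E_4$ be general maximal isotropic subspaces of one family. Then $V=E_1\oplus E_2$, and $E_3,E_4$ are the graphs of skew-symmetric isomorphisms $\alpha,\alpha':E_1\to E_2=E_1^*$.

The planes that meet all four subspaces are the $\langle w,\alpha w\rangle$, where $w$ is an eigenvector of $\alpha^{-1}\alpha'$. There are $n/2$ eigenspaces, each of dimension two, so these planes form $n/2$ conics. The last condition is a hyperplane section, and it meets each conic twice. The $n$ solutions thus come in pairs, although no positive integer is tight.
\end{remark}

\section{Proof of the main theorem}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\Gamma$ be the Galois group. The variety $\cP$ is smooth and simply connected, so $\Gamma$ is generated by the conjugates of the local monodromies around the branch divisors.

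Suppose first that no positive integer is tight. The support of a branch divisor is nonempty, so it is not a tight set. By Proposition~\ref{P:transposition}, $\Gamma$ is generated by transpositions. It is also transitive, hence $\Gamma=S_d$.

In general we use induction on $t$. Let $k=k_{t-1}>0$ and $K=[1,k]$, and consider the factorization \eqref{E:factor}. Its fibers divide the solutions into blocks of size $d_t$. The base problem has exactly $k$ conditions on $IG(k,N)$, so it is not exceptional. By induction, $\Gamma$ permutes the blocks as $S_{d_{t-1}}\wr\cdots\wr S_{d_1}$. The residual problem is not exceptional and has no positive tight integer. By \S\ref{SS:tree} and the previous paragraph, the stabilizer of a block acts on that block as $S_{d_t}$.

We may assume $d_t\ge2$. It now suffices to find one transposition in $\Gamma$ that exchanges two solutions of the same block, since its conjugates then include all such transpositions.

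The residual problem has a branch divisor. Pulling it back, we obtain a prime divisor $D'\subset Y'$ over which the first map in \eqref{E:factor} ramifies, and which dominates $Y_K^{(k)}$. The map $Y_K^{(k)}\to\cP_K$ is generically \'etale. So $Y'\to\cP$ is \'etale at the generic point of $D'$, and the image $D$ of $D'$ is a branch divisor of $f$. Since $D$ dominates $\cP_K$, its support is not contained in $K$. All tight sets are contained in $K$, so Proposition~\ref{P:transposition} shows that the monodromy around $D$ is a transposition. The two sheets it exchanges come together over $D'$, so they lie in one block.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:arith}]
A wreath product of symmetric groups is solvable exactly when each factor is. For the second statement, the maps \eqref{E:factor} are defined over $\Q$. So the Galois group over $\Q(\cP)$ preserves the tree of solutions. It contains $\Gamma$, which is the full automorphism group of the tree, and therefore equals $\Gamma$. Since $\cP$ is rational over $\Q$, Hilbert's irreducibility theorem applies.
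\end{proof}

\end{document}
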